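\documentclass[11pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{mathpazo}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informaltheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}{Protocol}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Loss}{\mathcal L}
\newcommand{\Ltwo}{\mathcal L_{\leftrightarrow}}
\newcommand{\Lcw}{\mathcal L^{\mathrm{cw}}}
\newcommand{\Rtwo}{R_{\leftrightarrow}}
\newcommand{\I}{\mathcal I}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\title{Alternating Weak Measurements for Randomness Distillation:\\
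The Optimal Noise Dependence for Isotropic States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much shared randomness two parties can distill from noisy
entanglement when they may interact freely but pay for every bit they send.
The benchmark is the isotropic state, which is maximally entangled in
dimension \(d\) with probability \(1-s\) and maximally mixed otherwise.
A perfect pair yields \(\log d\) bits, and we call the shortfall from this
value the loss. At fixed \(d\), the best one-way protocol has loss of order
\(s\log(1/s)\), while the known converse for interactive protocols is linear
in \(s\). Lami, Regula, Wang, and Wilde \cite{lrww} asked to close the gap
between these bounds. Wilde \cite{wilde} recently showed that two messages
strictly improve on one for qubits.

We determine the optimal interactive loss up to an additive \(6s\).
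For every \(d\) and every \(s\), it lies between \(s\log d\) and
\(s(\log d+6)\). Thus, interaction removes the factor \(\log(1/s)\) entirely.
The ratio of the two bounds tends to one as \(d\) grows, uniformly in \(s\).
In our protocol, the parties take turns sharpening weak measurements in two
mutually unbiased bases. For qubits, a finer schedule places the loss between
\(1.18s\) and \(2.65s\). For Bell-diagonal states with strongly biased noise,
we obtain the exact leading term.

We also quantify the role of rounds. With \(r\) messages, the loss at fixed
\(d\) is \(O(s\log^{(r)}(1/s))\), where \(\log^{(r)}\) is the iterated
logarithm. We prove that this order is optimal for schemes that measure each
copy separately and decode collectively. Every such scheme with two steps
therefore loses an unbounded factor relative to the optimum.
\end{abstract}

\section{Introduction}

Two parties with correlated systems can turn their correlation into a shared
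random string. They usually need to communicate in order to agree, and
communication can itself carry randomness. The meaningful yield is therefore
the length of the string minus the number of bits sent. For a classical
source, the optimal net rate is the mutual information, and one message
attains it \cite{ahlswede-csiszar}.

For a quantum source, the parties must also choose what to measure. Devetak
and Winter \cite{devetak-winter} characterized the one-way rate and raised
the problem of finding the rate under two-way communication. A basic test
case is the isotropic state
\begin{equation}
  \rho_s=(1-s)\Phi+s\,\frac{I}{d^2},\qquad 0\le s\le1,
  \label{eq:isotropic}
\end{equation}
where \(\Phi\) is the maximally entangled state on
\(\mathbb C^d\otimes\mathbb C^d\). If the parties were told which copies had
been replaced by noise, they could discard those copies and obtain
\((1-s)\log d\) bits per copy. Without this knowledge, an optimal one-way
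protocol measures both systems in matching bases and corrects the
disagreements. Locating the disagreements costs an additional amount of order
\(s\log(1/s)\), which dominates the loss when the noise is weak.

The semidefinite converse of Lami, Regula, Wang, and Wilde \cite{lrww}
applies to all interactive protocols and contains no such term. They posed
the gap between their converse and the one-way rate on isotropic states as an
open problem. Wilde \cite[Section~12]{wilde} then proved that two messages
strictly beat one on every nontrivial qubit isotropic state. We address the
size of the advantage.

\begin{quote}
\centering
\emph{Must interacting parties pay for not knowing where the noise occurred,
and what is the optimal dependence of their rate on the noise level?}
\end{quote}

We show that they pay at most a constant number of bits per noisy copy.
Protocol~\ref{prot:alternating} extends Wilde's two-message construction to
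many messages and to all dimensions. Bob measures weakly in the standard
basis, Alice measures weakly in the Fourier basis, and they alternate with
increasing strength. Without noise, the gains from these steps sum to
\(\log d\). With noise, each step incurs a penalty that is logarithmic in the
speaker's precision, but roughly proportional to the uncertainty that the
listener has left. Each step thus makes the next one cheaper, and the
penalties form a convergent series.

Combining this protocol with the converse gives our main result
(see Corollary~\ref{cor:combined} for the formal statement).

\begin{informaltheorem}[Informal Main Result]
For every dimension \(d\ge2\) and noise level \(s\in[0,1]\), the two-way
distillable randomness of the isotropic state satisfies
\[
  (1-s)\log d-6s\;\le\;\Rtwo(\rho_s)\;\le\;(1-s)\log d .
\]
In contrast, at fixed \(d\) and as \(s\to0\), the one-way optimum falls below
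\((1-s)\log d\) by \((1-1/d+o(1))\,s\log(1/s)\).
\end{informaltheorem}

For qubits, a refined schedule and a sharper form of the converse narrow the
interval. Table~\ref{tab:qubit} compares the resulting bounds with the
one-way optimum.

\begin{table}[!htbp]
\centering
\small
\begin{tabular}{l|cccc}
Noise level \(s\) & \(10^{-1}\) & \(10^{-2}\) & \(10^{-3}\) & \(10^{-6}\)\\ \hline
One-way optimum & 2.86 & 4.54 & 6.20 & 11.19\\
Interactive upper bound (Theorem~\ref{thm:qubit}) & 2.52 & 2.63 & 2.65 & 2.65\\
Interactive lower bound (Proposition~\ref{prop:converse}) & 1.18 & 1.18 & 1.18 & 1.18
\end{tabular}
\caption{Normalized loss \((1-R)/s\), in bits, for qubit isotropic states.}
\label{tab:qubit}
\end{table}

The number of messages needed grows very slowly.
Theorem~\ref{thm:direct} bounds the excess over \(s\log d\) by
\(s(2\log^{(r)}(1/s)+2)\) using \(r\) messages.
Theorem~\ref{thm:copywise} gives a converse of the same order for schemes
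that measure each copy separately. In particular, the best two-step scheme of
this kind has loss \(\Theta(s\log\log(1/s))\).

Two questions remain open. We do not determine the exact coefficient of \(s\)
in a fixed dimension. Also, our converse for a bounded number of messages does
not cover arbitrary joint measurements on many copies. The main theorem has no
such restriction.

\subsection{AI Disclosure}

An AI model wrote this manuscript, including its proofs. The numerical values
are evaluations of the displayed formulas.

\section{Formal Model}

Alice and Bob share \(n\) copies of a state \(\rho\) on
\(\mathbb C^d\otimes\mathbb C^d\). They may apply arbitrary local operations
and use private randomness, but they have no other shared resource. They
exchange classical messages in alternating directions, and either party may
begin. Message \(t\) takes values in a finite set \(\mathcal M_t\). At the
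end, they output \(K_A,K_B\in\{1,\ldots,M\}\).

A rate \(R\) is achievable if there is a sequence of protocols for which
\((K_A,K_B)\) approaches a pair of identical uniform values in total
variation, and
\[
  \liminf_{n\to\infty}\frac1n
  \Bigl(\log M-\sum_t\log|\mathcal M_t|\Bigr)\ge R .
\]
Let \(R_r(\rho)\) be the supremum of the rates achievable with at most \(r\)
messages. Let \(\Rtwo(\rho)\) be the supremum with no limit on their number.
The latter is the LOCC-assisted distillable randomness of \cite{lrww}.
We state our results in terms of the losses
\[
  \Loss_r(\rho)=\log d-R_r(\rho),\qquad
  \Ltwo(\rho)=\log d-\Rtwo(\rho).
\]

Our protocols are built from measurements on a single copy.

\begin{definition}[Copywise Schemes]
\label{def:copywise}
An \emph{\(r\)-step copywise scheme} is an alternating sequence of \(r\)
local instruments on one copy of \(\rho\), with finitely many outcomes and
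finite-dimensional outputs. At step \(t\), the \emph{speaker} applies an
instrument chosen using the earlier outcomes \(U_{<t}\) and obtains \(U_t\).
Let \(O_t\) be the quantum system held at that time by the other party, the
\emph{listener}. The rate of the scheme is
\[
  \I=\sum_{t=1}^r I(U_t;O_t\mid U_{<t}).
\]
We write \(\Lcw_r(\rho)\) for the infimum of \(\log d-\I\) over these schemes.
\end{definition}

\subsection{Notation}

Our main quantities are as follows.
\begin{center}
\small
\begin{tabular}{ll}
\(d;\ s;\ r\) & local dimension; noise level; number of messages\\
\(\Ltwo\) & optimal loss with unrestricted interaction\\
\(\Loss_r\) & optimal loss with \(r\) messages\\
\(\Lcw_r\) & optimal loss of an \(r\)-step copywise scheme\\
\(\ell_j=\log^{(j)}(1/s)\) & iterated logarithms: \(\ell_0=1/s\) and
\(\ell_j=\log\ell_{j-1}\)
\end{tabular}
\end{center}
Logarithms are base two, and \(\ln\) is natural. We write \(S\) for von
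Neumann entropy, \(D\) for relative entropy, and \(h\) for binary entropy.
The state \(\Phi\) projects onto \(d^{-1/2}\sum_z\ket{zz}\). The Fourier
basis is \(\ket{f_x}=d^{-1/2}\sum_z e^{2\pi ixz/d}\ket z\). For a unit vector
\(v\) and \(\varepsilon,\delta,s\in[0,1]\), put
\[
  [v]_\varepsilon=(1-\varepsilon)\pr v+\varepsilon\,\frac Id,
  \qquad
  \delta*s=\delta+s-\delta s .
\]

We also consider the Bell-diagonal qubit state \(\rho_{\mathrm{Bell}}\)
obtained by applying \(X,Y,Z\) to one half of \(\Phi\) with probabilities
\(p_X,p_Y,p_Z\). After a local change of basis, we may assume
\(p_Z\ge\max\{p_X,p_Y\}\). We write
\begin{equation}
  q=p_X+p_Y+p_Z,\qquad m=p_X+p_Y,
  \qquad\text{and assume}\quad m>0,\quad q\le\tfrac12 .
  \label{eq:bell}
\end{equation}

\section{Related Work}

The closest earlier construction is that of Wilde \cite[Section~12]{wilde}.
Bob makes a weak measurement and compresses its outcome using Alice's quantum
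system as side information. Alice decodes gently, makes a complementary
measurement, and compresses her outcome using Bob's remaining system. We take
this combination of weak measurement, complementary bases, and gentle decoding
from that work. The strict separation for qubits is also Wilde's result. Our
contributions are the many-step protocol in every dimension, the analysis
showing that it has the optimal order, and the converse for copywise schemes.

Our converse for unrestricted interaction is an evaluation of the bound of
Lami, Regula, Wang, and Wilde \cite{lrww}. For isotropic states, the same
expression appears in the work of Synak, Horodecki, and Horodecki
\cite{synak} on the related task of localizing information. We show that this
known converse is within \(O(s)\) of the true rate.

Dong and Yao \cite{dong-yao} allow unlimited copies and minimize
communication. They show that noisy EPR pairs have no advantage over
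classically correlated bits when the communication is classical and one-way.
Garc\'ia-Patr\'on, Matthews, and Winter \cite{garcia-patron} study net
randomness distribution over quantum channels with auxiliary classical
communication.

Our measurement schedules have classical precedents. Iterated logarithms
govern the round trade-offs for sparse set disjointness and equality testing
\cite{saglam-tardos,brody}. Limits of many small messages occur in
interactive function computation \cite{ma-ishwar} and in the
information-optimal protocol for AND \cite{bgpw}.

\section{The One-Way Baseline and Copywise Coding}

In this section, we record two consequences of known coding theorems. The
first is the one-way rate. Devetak and Winter \cite{devetak-winter} express
it as the regularized Holevo information between one party's measurement
outcome and the other party's system. King's additivity theorems for
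depolarizing channels \cite{king-depolarizing} and unital qubit channels
\cite{king-unital} remove the regularization for our two families.

\begin{proposition}[One-Way Loss \cite{devetak-winter,king-depolarizing,king-unital}]
\label{prop:one-way}
With \(p=(1-1/d)s\),
\[
  \Loss_1(\rho_s)=h(p)+p\log(d-1),
  \qquad
  \Loss_1(\rho_{\mathrm{Bell}})=h(m).
\]
\end{proposition}

The second consequence turns a copywise scheme into a protocol. The speaker
measures all copies and sends a compressed description of the outcomes. The
listener decodes correctly with high probability, so decoding hardly disturbs
the remaining entanglement. Appendix~\ref{app:coding} gives the details.

\begin{lemma}[Copywise Coding]
\label{lem:coding}
For every state \(\rho\) and every \(r\ge1\),
\(\ \Ltwo(\rho)\le\Loss_r(\rho)\le\Lcw_r(\rho)\).
\end{lemma}

\section{Interactive Distillation and Separation}

Section~\ref{sec:protocol} specifies the protocol and computes its rate.
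Section~\ref{sec:direct} bounds its loss, and Section~\ref{sec:separation}
compares it with one-way communication. We then state two refinements for
qubits.

\subsection{Explicit Alternating Protocol}
\label{sec:protocol}

Each party always measures in the same basis. Its accumulated knowledge is
summarized by a current guess \(v\) and an \emph{unsharpness}
\(\varepsilon\): the product of its Kraus operators is proportional to
\([v]_\varepsilon^{1/2}\). Unsharpness one means that no measurement has been
made, and unsharpness zero means a complete measurement.

\begin{protocol}[Alternating Weak Measurements]
\label{prot:alternating}
Fix a schedule
\[
  1=\varepsilon_{-1}=\varepsilon_0>\varepsilon_1\ge\cdots\ge
  \varepsilon_{r-1}>\varepsilon_r=0 .
\]
Bob uses the standard basis and speaks at odd steps. Alice uses the Fourier
basis and speaks at even steps. Their initial guesses are arbitrary vectors
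of their bases. At step \(t\), let \(v\) be the speaker's current guess.
\begin{enumerate}[leftmargin=*]
\item \textbf{Transition Weights.}
Set \(\kappa=(1-\varepsilon_{t-2})/(1-\varepsilon_t)\). For each vector
\(v'\) of the speaker's basis, put
\[
  c(v')=\kappa\,\mathbf 1\{v'=v\}+\frac{1-\kappa}{d}.
\]
\item \textbf{Measurement.}
The speaker applies the instrument with Kraus operators
\[
  N_{v'}=\bigl(c(v')\,[v']_{\varepsilon_t}\,
  [v]_{\varepsilon_{t-2}}^{-1}\bigr)^{1/2}.
\]
The outcome \(U_t=v'\) becomes the speaker's new guess.
\end{enumerate}
The outcomes are communicated as in Lemma~\ref{lem:coding}.
\end{protocol}

All operators used by one party commute, and
\(\sum_{v'}c(v')[v']_{\varepsilon_t}=[v]_{\varepsilon_{t-2}}\).
Hence, Step 2 is a valid instrument. After it, the product of the speaker's
Kraus operators is proportional to \([v']_{\varepsilon_t}^{1/2}\), as intended.

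We analyze the protocol on any state for which there are
\(s_A,s_B\in[0,1]\) such that, for all \(z,x\),
\begin{equation}
  \Tr_B\bigl[(I\otimes\pr z)\rho\bigr]=\tfrac1d[z]_{s_B},
  \qquad
  \Tr_A\bigl[(\pr{f_x}\otimes I)\rho\bigr]=\tfrac1d[\overline{f_x}]_{s_A}.
  \label{eq:two-noise}
\end{equation}
The isotropic state has \(s_A=s_B=s\). The Bell-diagonal state has
\(s_B=2m\) and \(s_A=2(p_Y+p_Z)\le2q\). Write \(s_t=s_B\) for odd \(t\) and
\(s_t=s_A\) for even \(t\).

The listener's state is described by one two-parameter family. Put
\begin{equation}
  \beta_\varepsilon=[0]_\varepsilon,\qquad
  \omega(\varepsilon,\delta)
  =d\,\beta_\varepsilon^{1/2}[f_0]_\delta\,\beta_\varepsilon^{1/2},
  \qquad
  F(\varepsilon,\delta)=S(\omega(\varepsilon,\delta)).
  \label{eq:omega}
\end{equation}
Because the bases are unbiased, \(\omega(\varepsilon,\delta)\) has trace one.
For positive \(a,b\), the operators \(b^{1/2}ab^{1/2}\) and
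\(a^{1/2}ba^{1/2}\) have the same spectrum. Exchanging the two bases therefore
shows that \(F\) is symmetric. Moreover,
\(\omega(\varepsilon,\delta*s)
=(1-s)\omega(\varepsilon,\delta)+s\beta_\varepsilon\)
and \(\omega(\varepsilon,1)=\beta_\varepsilon\). By concavity of entropy, the
\emph{penalty}
\begin{equation}
  \chi_s(\varepsilon,\delta)
  =F(\varepsilon,\delta*s)-(1-s)F(\varepsilon,\delta)-sF(\varepsilon,1)
  \label{eq:penalty}
\end{equation}
is nonnegative. For the isotropic state, it is the Holevo information that
the listener holds about whether the copy is noisy.

\begin{lemma}[Rate Formula and Telescoping Bound]
\label{lem:telescoping}
Under Equation~\eqref{eq:two-noise}, Protocol~\ref{prot:alternating} has rate
\(\I=\sum_tg_t\), where
\begin{equation}
  g_t=F(\varepsilon_{t-1},\varepsilon_{t-2}*s_t)
     -F(\varepsilon_{t-1},\varepsilon_t*s_t)\ge0 .
  \label{eq:gain}
\end{equation}
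The numbers \(E_t=F(\varepsilon_{t-1},\varepsilon_t)\) satisfy
\(\log d=E_0\ge E_1\ge\cdots\ge E_r=0\), and
\begin{equation}
  \log d-\I\le
  \sum_{t=1}^r s_t(E_{t-1}-E_t)
  +\sum_{t=1}^r\chi_{s_t}(\varepsilon_{t-1},\varepsilon_t).
  \label{eq:telescoping}
\end{equation}
\end{lemma}

\begin{proof}
Suppose Alice has guess \(f_x\) and unsharpness \(\delta\), while Bob has
guess \(z\) and unsharpness \(\varepsilon\). By
Equation~\eqref{eq:two-noise}, Bob's conditional state is proportional to
\[
  [z]_\varepsilon^{1/2}\,
  \Tr_A\bigl[([f_x]_\delta\otimes I)\rho\bigr]\,[z]_\varepsilon^{1/2}
  =\tfrac1d\,[z]_\varepsilon^{1/2}\,
  [\overline{f_x}]_{\delta*s_A}\,[z]_\varepsilon^{1/2}.
\]
A diagonal unitary and a permutation take its normalization to
\(\omega(\varepsilon,\delta*s_A)\). Its entropy is thus
\(F(\varepsilon,\delta*s_A)\), whatever the outcomes. In the same way,
Alice's conditional state has entropy \(F(\delta,\varepsilon*s_B)\).
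The speaker's instrument does not change the listener's average state, so
\(I(U_t;O_t\mid U_{<t})\) is the decrease in the listener's conditional
entropy. This proves Equation~\eqref{eq:gain}.

By symmetry, \(F(\varepsilon_{t-1},\varepsilon_{t-2})=E_{t-1}\).
Equation~\eqref{eq:gain} for \(\rho=\Phi\) then shows that
\(E_{t-1}\ge E_t\). We have \(E_0=\log d\) because \(\omega(1,1)=I/d\), and
\(E_r=0\) because \(\omega(\varepsilon,0)\) is pure. Substituting
Equation~\eqref{eq:penalty} in both terms of \(g_t\) gives
\[
  g_t=(1-s_t)(E_{t-1}-E_t)
  +\chi_{s_t}(\varepsilon_{t-1},\varepsilon_{t-2})
  -\chi_{s_t}(\varepsilon_{t-1},\varepsilon_t).
\]
Dropping the nonnegative middle term and summing proves
Equation~\eqref{eq:telescoping}.
\end{proof}

\subsection{Direct Interactive Upper Bound}
\label{sec:direct}

For the isotropic state, the first sum in Equation~\eqref{eq:telescoping} is
exactly \(s\log d\). It remains to bound the penalties. The next lemma has two
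useful features: the penalty carries a factor of the listener's unsharpness,
and it does not grow with \(d\). Appendix~\ref{app:penalty} proves it by
diagonalizing \(\omega\).

\begin{lemma}[Penalty Bounds]
\label{lem:penalty}
Let \(0<s\le1\). For \(0<\delta\le1\),
\begin{equation}
  \chi_s(1,\delta)\le s\Bigl(1-\frac1d\Bigr)\log\frac1\delta .
  \label{eq:first-penalty}
\end{equation}
For \(0<\varepsilon\le1/4\) and \(0\le\delta\le\varepsilon\), put
\(\bar\delta=\delta\) if \(\delta>0\) and \(\bar\delta=s\) if \(\delta=0\).
Then
\begin{equation}
  \chi_s(\varepsilon,\delta)\le
  s\varepsilon\Bigl(2\log\frac1{\bar\delta}+\log\frac1\varepsilon+3\Bigr).
  \label{eq:later-penalty}
\end{equation}
\end{lemma}

\begin{theorem}[Direct Interactive Bound]
\label{thm:direct}
For every \(d\ge2\) and \(s\in[0,1]\),
\begin{equation}
  \Ltwo(\rho_s)\le s(\log d+6).
  \label{eq:direct}
\end{equation}
If \(s>0\), \(r\ge2\), and \(\ell_{r-1}\ge4\), then
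\begin{equation}
  \Loss_r(\rho_s)\le\Lcw_r(\rho_s)\le s(\log d+2\ell_r+2).
  \label{eq:rounds}
\end{equation}
\end{theorem}

\begin{proof}
All penalties vanish when \(s=0\), so assume \(s>0\). For the first claim,
take \(\varepsilon_t=16^{-t}\) for \(1\le t<r\). By Lemma~\ref{lem:penalty},
the first penalty is at most \(4s\). The penalties at steps
\(2,\ldots,r-1\) sum to at most
\[
  s\sum_{t\ge1}16^{-t}\bigl(8(t+1)+4t+3\bigr)
  =s\Bigl(12\cdot\frac{16}{225}+\frac{11}{15}\Bigr)<2s .
\]
The last penalty is at most \(s\,16^{-(r-1)}(2\ell_1+4r)\), which tends to
zero as \(r\to\infty\). Lemmas~\ref{lem:coding} and~\ref{lem:telescoping} give
Equation~\eqref{eq:direct}.

For the second claim, take \(\varepsilon_t=\ell_{r-t}^{-2}\) for
\(1\le t<r\). Since \(2^x\ge4x\) for \(x\ge4\), we have
\(\ell_{j-1}\ge4\ell_j\) for \(1\le j\le r-1\). The schedule is therefore
decreasing, with \(\varepsilon_1\le1/16\). The first penalty is at most
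\(s\log(1/\varepsilon_1)=2s\ell_r\). At each later step, the listener has
unsharpness \(\ell_j^{-2}\) for a different \(j\in\{1,\ldots,r-1\}\), and
\(\log(1/\bar\delta)\le2\ell_j\). These penalties sum to at most
\[
  s\sum_{j=1}^{r-1}\frac{4\ell_j+2\log\ell_j+3}{\ell_j^2}
  \le s\sum_{j=1}^{r-1}\frac6{\ell_j}
  \le6s\sum_{i\ge1}4^{-i}=2s .
\]
This proves Equation~\eqref{eq:rounds}.
\end{proof}

For \(0<s\le1/16\), let \(r\) be the first index with \(\ell_r<4\).
Equation~\eqref{eq:rounds} then gives loss at most \(s(\log d+10)\) using at
most \(\log^*(1/s)\) messages. This number does not depend on the number of
copies or on \(d\).

\subsection{Unbounded Separation from One-Way Communication}
\label{sec:separation}

The one-way loss contains a binary entropy, whose slope at zero is infinite.
The interactive loss has finite slope. Their ratio therefore diverges.

\begin{theorem}[Unbounded Separation]
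\label{thm:separation}
For every \(d\ge2\) and \(0<s<1\),
\[
  \Loss_1(\rho_s)\ge
  \frac{(1-1/d)\log(1/s)}{\log d+6}\;\Ltwo(\rho_s).
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:one-way} gives
\(\Loss_1(\rho_s)\ge p\log(1/p)\ge(1-1/d)s\log(1/s)\).
Now apply Equation~\eqref{eq:direct}.
\end{proof}

\paragraph{Improved Bound for Qubits.}
The telescoping argument discards a positive term at every step. For qubits,
we can keep these terms and pass to the limit of many small steps. The rate
becomes an explicit integral, which Appendix~\ref{app:qubit} estimates.

\begin{theorem}[Refined Qubit Bound]
\label{thm:qubit}
Let \(d=2\), and let \(\mathsf G=\sum_{j\ge0}(-1)^j(2j+1)^{-2}\) be Catalan's
constant. For every \(s\in[0,1]\),
\[
  \Ltwo(\rho_s)\le\frac{\mathsf G}{\ln2}\,s(2-s)\le2.65\,s .
\]
\end{theorem}

\paragraph{Biased Noise.}
When \(Z\) errors dominate, Bob's first measurement is affected only by the
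rare \(X\) and \(Y\) errors. He can make it sharp enough that the later steps
cost only \(O(m)\). Appendix~\ref{app:biased} proves the following bound.

\begin{theorem}[Bell-Diagonal Bound]
\label{thm:biased}
Under Equation~\eqref{eq:bell},
\[
  \Ltwo(\rho_{\mathrm{Bell}})\le
  m\Bigl(\log\frac qm+\log\log\frac{16q}{m}+8\Bigr).
\]
\end{theorem}

\section{Lower Bounds on the Loss}

We first compare our protocol with the optimum over all interactive
protocols. We use the following case of the asymptotic converse of
\cite{lrww}. If \(\sigma\ge0\) and its partial transpose satisfies
\(\|\sigma^\Gamma\|_\infty\le d^{-2}\), then
\begin{equation}
  \Rtwo(\rho)\le D(\rho\|\sigma).
  \label{eq:lrww}
\end{equation}
In their notation, the choice \(K_A=L_B=I/d\) and \(V_{AB}=I/d^2\) certifies
that \(\gamma(\sigma)\le1\).

\begin{proposition}[Evaluation of the Semidefinite Converse]
\label{prop:converse}
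For every \(d\ge2\) and \(s\in[0,1]\), we have \(\Ltwo(\rho_s)\ge s\log d\).
For \(s\le d/(d+1)\), we have the stronger bound
\[
  \Ltwo(\rho_s)\ge s(1-d^{-2})\log(d+1).
\]
Also, \(\Ltwo(\rho_{\mathrm{Bell}})\ge m\log(q/m)\).
\end{proposition}

\begin{proof}
Let \(\rho=(1-q)\Phi+q\tau\), where \(\tau\) is a state orthogonal to
\(\Phi\) and \(q\le1-1/d\). Take
\[
  \sigma=d^{-2}\bigl(\lambda_0\Phi+\lambda_1(I-\Phi)\bigr),
  \qquad \lambda_0=d(1-q),\qquad \lambda_1=\frac{dq}{d-1}.
\]
The operator \(d\,\Phi^\Gamma\) is the swap. Thus, \(d^2\sigma^\Gamma\) has
eigenvalues \(1\) and \(1-2(\lambda_0-\lambda_1)/d\). Both lie in \([-1,1]\)
because \(0\le\lambda_0-\lambda_1\le d\). Since \(S(\rho)=h(q)+qS(\tau)\),
Equation~\eqref{eq:lrww} gives
\begin{equation}
  \Rtwo(\rho)\le D(\rho\|\sigma)
  =\log d-q\bigl(S(\tau)-\log(d-1)\bigr).
  \label{eq:evaluated}
\end{equation}
For the Bell-diagonal state, \(qS(\tau)\ge q\,h(m/q)\ge m\log(q/m)\).

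For the isotropic state, \(q=s(1-d^{-2})\) and \(S(\tau)=\log(d^2-1)\). This
proves the stronger bound for \(s\le s_0=d/(d+1)\). That bound is at least
\(s\log d\), because \((1+1/d)^{d^2}\ge d+1\). At \(s=s_0\), the chosen
operator is \(\sigma=I/d^2\). The function \(s\mapsto D(\rho_s\|I/d^2)\) is
convex, is at most \((1-s_0)\log d\) at \(s_0\), and vanishes at one. It is
therefore at most \((1-s)\log d\) on \([s_0,1]\), which covers the remaining
range.
\end{proof}

Together with Theorems~\ref{thm:direct}, \ref{thm:qubit},
and~\ref{thm:biased}, this proves our main bounds.

\begin{corollary}[Combined Bounds]
\label{cor:combined}
For every \(d\ge2\) and \(s\in[0,1]\),
\[
  s\log d\le\Ltwo(\rho_s)\le s(\log d+6).
\]
For \(d=2\) and \(s\le2/3\),
\[
  \frac{3\log3}{4}\,s\le\Ltwo(\rho_s)\le\frac{2\mathsf G}{\ln2}\,s .
\]
For Bell-diagonal states, uniformly over \(q\le1/2\),
\[
  \Ltwo(\rho_{\mathrm{Bell}})=(1+o(1))\,m\log\frac qm
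  \qquad\text{as }m/q\to0 .
\]
\end{corollary}

We next show that no fixed number of copywise steps attains linear loss. The
proof in Appendix~\ref{app:copywise} has three parts. First, the excess of
the loss over \(s\log d\) bounds what either party ever knows about whether
the copy is noisy. Second, if the speaker measures sharply while the listener
is still uncertain, then the listener has a test that detects the noise.
Third, this limits the growth of precision to one exponential per step,
whereas the last step may be taken to be a complete measurement.

\begin{theorem}[Copywise Round Converse]
\label{thm:copywise}
Let \(d\ge2\), \(r\ge1\), and \(s>0\). If \(\ell_r\ge8rd\), then
\[
  \Lcw_r(\rho_s)\ge s\log d+\frac{s\,\ell_r}{8rd}.
\]
\end{theorem}

With Equation~\eqref{eq:rounds}, this gives
\(\Lcw_r(\rho_s)=\Theta(s\log^{(r)}(1/s))\) as \(s\to0\), for every fixed
\(d\) and \(r\ge2\). Each additional step thus improves the optimal copywise
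loss by an unbounded factor.

\section{Discussion and Open Problems}

With one message, the loss on a weakly depolarized pair is dominated by the
entropy of the error locations. With interaction, unknown locations cost at
most six bits per noisy copy more than known locations, in every dimension.
The semidefinite converse therefore has the correct order. Its leading
constant is also correct for large \(d\) and for strongly biased qubit noise.

The first open problem is the exact slope in a fixed dimension. For qubits,
Corollary~\ref{cor:combined} confines \(\Ltwo(\rho_s)/s\) to the interval
\([1.18,2.65]\) for small \(s\). Our protocol keeps its two bases fixed, and
we do not know whether adapting them or measuring several copies jointly
improves the slope.

The second problem is to remove the copywise restriction from
Theorem~\ref{thm:copywise}. For one message, King's additivity theorem does
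so. We conjecture that the same order holds for every fixed number of
messages.

\begin{conjecture}[Unrestricted Round Hierarchy]
For every fixed \(d\ge2\) and \(r\ge2\),
\(\ \Loss_r(\rho_s)=\Theta(s\log^{(r)}(1/s))\) as \(s\to0\).
\end{conjecture}

\appendix

\section{Copywise Coding}
\label{app:coding}

We use three standard results.
\begin{enumerate}[leftmargin=*]
\item \emph{Compression with quantum side information} \cite{dw-compression}.
Let \(UQ\) be a finite classical--quantum state and let \(\eta>0\). For all
large \(n\), there is a function of \(U^n\) with at most
\(2^{n(H(U|Q)+\eta)}\) values such that a measurement of \(Q^n\), chosen using
this value, recovers \(U^n\) with probability at least \(1-\eta\).
\item \emph{Gentle measurement} \cite{winter-gentle}.
If \(0\le\Lambda_u\le I\) and \(\sum_up(u)\Tr[\Lambda_u\tau_u]\ge1-\eta\) for
states \(\tau_u\), then
\(\sum_up(u)\|\Lambda_u^{1/2}\tau_u\Lambda_u^{1/2}-\tau_u\|_1\le\sqrt{8\eta}\).
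\item \emph{Uniform extraction} \cite{vembu-verdu}.
From a finite i.i.d.\ source, deterministic functions extract bits at any
rate below the entropy, with total variation distance from uniform tending to
zero.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:coding}]
The first inequality holds by definition. For the second, fix a copywise
scheme. Let \(\Omega_t\) be the ideal joint state of \(n\) copies after \(t\)
steps, in which both parties hold all outcomes \(U_{\le t}^n\).

Starting from \(\Omega_{t-1}\), the speaker applies the prescribed instrument
to each copy. The speaker compresses \(U_t^n\) by the first result, with side
information \(Q=(O_t,U_{<t})\). The listener implements the decoding
measurement using the square roots of its elements as Kraus operators. We
apply gentle measurement to the joint state of both parties, conditional on
the outcomes, with the decoding elements acting as the identity on the
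speaker's system. Incorrect decoding has probability at most \(\eta\). After
the message is discarded, the resulting state is therefore within
\(\sqrt{8\eta}+\eta\) of \(\Omega_t\) in trace norm.

Channels contract the trace norm, so the final state is within
\(r(\sqrt{8\eta}+\eta)\) of \(\Omega_r\). Both parties now apply the same
extractor to their records of \(U_{\le r}^n\). Letting \(\eta\to0\)
sufficiently slowly as \(n\to\infty\), we obtain the net rate
\[
  H(U_{\le r})-\sum_{t=1}^rH(U_t\mid O_t,U_{<t})
  =\sum_{t=1}^rI(U_t;O_t\mid U_{<t})=\I .
\]
The protocol uses \(r\) messages.
\end{proof}

\section{Analysis of the Alternating Protocol}

\subsection{Spectrum and Penalty Bounds}
\label{app:penalty}

\begin{proof}[Proof of Lemma~\ref{lem:penalty}]
Write \(\omega=\omega(\varepsilon,\delta)\), \(\beta=\beta_\varepsilon\), and
\(\bar\omega=(1-s)\omega+s\beta\). When \(\varepsilon,\delta>0\), the state
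\(\omega\) is invertible, and expanding the relative entropies gives
\begin{equation}
  \chi_s(\varepsilon,\delta)
  =sD(\beta\|\omega)-D(\bar\omega\|\omega)\le sD(\beta\|\omega).
  \label{eq:holevo}
\end{equation}
At \(\varepsilon=1\), we have \(\beta=I/d\). The state \(\omega\) has one
eigenvalue at least \(1/d\) and \(d-1\) eigenvalues equal to \(\delta/d\).
This proves Equation~\eqref{eq:first-penalty}.

Now let \(0<\varepsilon\le1/4\). We first find the spectrum of \(\omega\) for
an arbitrary \(\delta\in(0,1]\). Put \(b_0=1-\varepsilon+\varepsilon/d\) and
\(b_1=\varepsilon/d\). Then
\[
  \omega=(1-\delta)\pr w+\delta\beta,
  \qquad
  \ket w=\sqrt{b_0}\,\ket0+\sqrt{b_1}\sum_{z\ne0}\ket z .
\]
Both \(\omega\) and \(\beta\) preserve the plane spanned by \(\ket0\) and
\((d-1)^{-1/2}\sum_{z\ne0}\ket z\). On its orthogonal complement, which has
dimension \(d-2\), they are the scalars \(\delta\varepsilon/d\) and
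\(\varepsilon/d\). On the plane, \(\beta=\operatorname{diag}(b_0,b_1)\) and
\[
  \omega=
  \begin{pmatrix}
    b_0&(1-\delta)\sqrt{(d-1)b_0b_1}\\
    (1-\delta)\sqrt{(d-1)b_0b_1}&b_1\{(1-\delta)(d-1)+\delta\}
  \end{pmatrix}.
\]
The determinant is \(b_0b_1\delta\{1+(1-\delta)(d-1)\}\), which is positive
and at most \(b_0\varepsilon\delta\). The eigenvalues \(\mu_+\ge\mu_-\) of
this block therefore satisfy
\begin{equation}
  \mu_+\ge b_0,\qquad 0<\mu_-\le\varepsilon\delta,\qquad
  1-\mu_+\le2\varepsilon\delta .
  \label{eq:eigenvalues}
\end{equation}
The last inequality uses \(\Tr\omega=1\). Since \(x\log(1/x)\) increases on
\((0,1/4]\), we also have
\begin{equation}
  \mu_-\log\frac1{\mu_-}\le\varepsilon\delta\log\frac1{\varepsilon\delta}.
  \label{eq:small-eigenvalue}
\end{equation}

We next bound \(D(\beta\|\omega)\). The orthogonal complement contributes at
most \(\varepsilon\log(1/\delta)\). Let \(\kappa_\pm\) be the expectations of
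\(\beta\) in the two eigenvectors of the block. The plane contributes
\[
  b_0\log b_0+b_1\log b_1
  +\kappa_+\log\frac1{\mu_+}+\kappa_-\log\frac1{\mu_-}.
\]
The second term is negative. Since \(\kappa_+\le1\) and \(\mu_+\ge b_0\), the
first and third terms sum to at most \((1-b_0)\log(1/b_0)\le\varepsilon\).
The inequality \(\omega\ge\delta\beta\) gives \(\kappa_-\le\mu_-/\delta\), so
Equation~\eqref{eq:small-eigenvalue} bounds the last term by
\(\varepsilon\log(1/(\varepsilon\delta))\). Hence,
\[
  D(\beta\|\omega)\le
  \varepsilon\Bigl(2\log\frac1\delta+\log\frac1\varepsilon+1\Bigr).
\]
With Equation~\eqref{eq:holevo}, this proves
Equation~\eqref{eq:later-penalty} for \(\delta>0\).

Finally, \(\chi_s(\varepsilon,0)=F(\varepsilon,s)-sS(\beta)\). We use the
spectrum above with \(\delta=s\). The entropy \(S(\beta)\) is at least the
contribution \((d-2)(\varepsilon/d)\log(d/\varepsilon)\) of the orthogonal
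complement. Therefore,
\begin{align*}
  \chi_s(\varepsilon,0)
  &\le\frac{d-2}{d}\,\varepsilon s\log\frac1s
   +\mu_-\log\frac1{\mu_-}+\mu_+\log\frac1{\mu_+}\\
  &\le\varepsilon s\Bigl(\log\frac1s+\log\frac1{\varepsilon s}+2\log e\Bigr).
\end{align*}
Here we used Equations~\eqref{eq:eigenvalues}
and~\eqref{eq:small-eigenvalue}, together with
\(x\log(1/x)\le(1-x)\log e\). Since \(2\log e<3\), the proof is complete.
\end{proof}

\subsection{The Small-Step Limit for Qubits}
\label{app:qubit}

\begin{proof}[Proof of Theorem~\ref{thm:qubit}]
Let \(\Psi(z)=h\bigl((1-\sqrt{1-z})/2\bigr)\) be the entropy of a qubit state
with determinant \(z/4\). Then \(\Psi(0)=0\), \(\Psi(1)=1\), and
\[
  \Psi'(z)=\frac{\operatorname{artanh}\sqrt{1-z}}{2\sqrt{1-z}\,\ln2}
  =\frac1{2\ln2}\int_0^1\frac{du}{1-u^2(1-z)} .
\]
The integral shows that \(\Psi'\) is positive, decreasing, and convex on
\((0,1]\).

Put \(x(\varepsilon)=\varepsilon(2-\varepsilon)\) and \(\theta=x(s)\). For
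\(d=2\), Equation~\eqref{eq:omega} gives
\(4\det\omega(\varepsilon,\delta)=x(\varepsilon)x(\delta)\). Hence,
\[
  F(\varepsilon,\delta)=\Psi\bigl(x(\varepsilon)x(\delta)\bigr),
  \qquad x(\delta*s)=x(\delta)*\theta .
\]
Choose the schedule so that \(x_t=x(\varepsilon_t)=1-t/r\). For
\(2\le t\le r\), Equation~\eqref{eq:gain} and the concavity of \(\Psi\) give
\[
  g_t\ge\frac{2(1-\theta)}r\,x_{t-1}\,
  \Psi'\bigl(x_{t-1}(x_{t-2}*\theta)\bigr).
\]
Also, \(g_1\ge0\). Letting \(r\to\infty\) and applying Fatou's lemma to these
Riemann sums, we obtain
\begin{equation}
  \Rtwo(\rho_s)\ge
  2(1-\theta)\int_0^1x\,\Psi'\bigl(x^2+\theta x(1-x)\bigr)\,dx .
  \label{eq:integral-rate}
\end{equation}

We bound \(\Psi'\) below by its tangent at \(x^2\). The constant term
contributes \(2\int_0^1x\Psi'(x^2)\,dx=1\). Integration by parts evaluates the
coefficient of \(\theta\):
\[
  2\int_0^1x^2(1-x)\Psi''(x^2)\,dx
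  =-\int_0^1(1-2x)\Psi'(x^2)\,dx=1-c_\star,
  \qquad c_\star=\int_0^1\Psi'(x^2)\,dx .
\]
The boundary terms vanish because \(\Psi'\) grows only logarithmically at
zero. The substitution \(x=1/\cosh u\) gives
\[
  c_\star=\frac1{2\ln2}\int_0^\infty\frac{u\,du}{\cosh u}
  =\frac{\mathsf G}{\ln2}=1.3214\ldots .
\]
Since \(c_\star>1\), Equation~\eqref{eq:integral-rate} yields
\[
  \Rtwo(\rho_s)\ge(1-\theta)\bigl(1-\theta(c_\star-1)\bigr)
  \ge1-c_\star\theta . \qedhere
\]
\end{proof}

\subsection{Biased Bell-Diagonal Noise}
\label{app:biased}

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
Put \(k=\log(16q/m)\ge4\), and take
\[
  \varepsilon_t=\frac{m}{qk}\,16^{-t},\qquad 1\le t<r .
\]
Since \(\log k\le k/2\), we have
\(\log(1/\varepsilon_t)=k+\log k+4(t-1)\le k(t+1/2)\).
We apply Equation~\eqref{eq:telescoping}, with \(s_1=2m\) and \(s_t\le2q\) for
all \(t\). A step with \(s_t=0\) has no penalty.

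The first sum in that equation is at most \(2m+2qE_1\). Here,
\[
  E_1=h(\varepsilon_1/2)
  \le\frac{\varepsilon_1}2\log\frac{2e}{\varepsilon_1}
  \le2k\varepsilon_1=\frac m{8q},
\]
so the first sum is at most \(3m\). By Equation~\eqref{eq:first-penalty}, the
first penalty is at most \(m(k+\log k)\). By
Equation~\eqref{eq:later-penalty}, the penalties at steps \(2,\ldots,r-1\) sum
to at most
\[
  2q\sum_{t\ge1}\frac{m}{qk}16^{-t}\bigl(k(3t+\tfrac72)+3\bigr)
  \le2m\sum_{t\ge1}16^{-t}\bigl(3t+\tfrac{17}4\bigr)<m .
\]
The last penalty tends to zero as \(r\to\infty\). The total loss is thus at
most \(m(k+\log k+4)\), which is the stated bound.
\end{proof}

\section{The Copywise Round Converse}
\label{app:copywise}

Fix an \(r\)-step copywise scheme on \(\rho_s\). We first simplify it without
decreasing its rate. Each party may dilate its instruments and retain the
environments, so we assume one Kraus operator per outcome. The last speaker
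may also measure its entire output in a basis and append the result to
\(U_r\). Both changes can only increase the terms of \(\I\), by data
processing.

Let \(J\) be a flag with \(\Pr\{J=1\}=s\). The input is \(\Phi\) when \(J=0\)
and \(I/d^2\) when \(J=1\). Write \(P_0,P_1\) for the two conditional laws and
\(P=(1-s)P_0+sP_1\). Let \(A_t,B_t\) be the parties' systems after step \(t\).

\subsection{Loss Controls Information about the Noise}

\begin{lemma}[Flag Information]
\label{lem:flag}
Put \(\Delta=(1-s)\log d-\I\). For every \(t\),
\[
  I(J;A_t,U_{\le t})\le\Delta,\qquad I(J;B_t,U_{\le t})\le\Delta .
\]
\end{lemma}

\begin{proof}
Put \(\xi_t=I(U_t;J\mid O_t,U_{<t})\ge0\). Let \(\Xi_A\) and \(\Xi_B\) be the
sums of \(\xi_t\) over Alice's steps and Bob's steps. The chain rule gives
\[
  I(U_t;O_t\mid U_{<t})
  =I(U_t;J\mid U_{<t})+I(U_t;O_t\mid J,U_{<t})-\xi_t .
\]
Given \(J=1\) and the transcript, the joint state is a product, so this case
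contributes nothing to the middle term. Given \(J=0\) and the transcript, the
joint state is pure. The information in the middle term is then the decrease
in its average entanglement entropy. These decreases sum to at most
\(\log d\). Summing over \(t\) gives
\begin{equation}
  \Delta\ge\Xi_A+\Xi_B-I(J;U_{\le r}).
  \label{eq:flag-sum}
\end{equation}

The quantity \(I(J;B_t,U_{\le t})\) starts at zero, because Bob's marginal is
\(I/d\) under both inputs. It increases by \(\xi_t\) at Alice's steps. By data
processing, it cannot increase at Bob's steps. It is therefore always at most
\(\Xi_A\). Likewise, \(I(J;A_t,U_{\le t})\le\Xi_B\). In particular,
\(I(J;U_{\le r})\le\min\{\Xi_A,\Xi_B\}\).
Equation~\eqref{eq:flag-sum} now gives \(\Delta\ge\max\{\Xi_A,\Xi_B\}\), which
proves the lemma.
\end{proof}

\subsection{A Sharp Measurement Exposes the Noise}

For a transcript \(u=u_{\le t}\), let \(a=N_A^\dagger N_A\) and
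\(b=N_B^\dagger N_B\), where \(N_A,N_B\) are the products of the parties'
Kraus operators. Then
\[
  P_1(u)=\frac{\Tr a\,\Tr b}{d^2}.
\]
We ignore transcripts with \(a=0\) or \(b=0\), which never occur. Define the
\emph{flatness} of a nonzero positive operator \(a\) on \(\mathbb C^d\) to be
\(\lambda_{\min}(a)/\Tr a\). A party's flatness is that of its operator. Both
parties start with flatness \(1/d\). The last speaker ends with an operator
of rank one, and hence with flatness zero.

\begin{lemma}[One-Step Flatness Bound]
\label{lem:flatness}
Let \(\theta,\theta'>0\) satisfy \(e(s+d\theta'/\theta)<1\). Let \(\pi\) be
the \(P_1\)-probability that, after step \(t\), the listener has flatness at
least \(\theta\) and the speaker has flatness less than \(\theta'\). Then
\[
  \Delta\ge s\,\theta\pi\log\frac1{e(s+d\theta'/\theta)} .
\]
\end{lemma}

\begin{proof}
Assume \(\pi>0\) and, by symmetry, that Alice speaks. By polar decomposition,
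Bob's unnormalized states for the transcript \(u\) are, up to a common
isometry,
\[
  \frac1d\,b^{1/2}a^\top b^{1/2}\quad\text{if }J=0,
  \qquad\qquad
  \frac{\Tr a}{d^2}\,b\quad\text{if }J=1 .
\]
For each transcript in the stated event, let Bob test for a unit eigenvector
of \(b^{1/2}a^\top b^{1/2}\) with the smallest eigenvalue. This operator has
the same spectrum as \((a^\top)^{1/2}b\,(a^\top)^{1/2}\le(\Tr b)\,a^\top\).
Its smallest eigenvalue is thus at most \(\theta'\Tr a\Tr b\). Consequently,
\[
  P_0(u,\text{test succeeds})\le d\theta'P_1(u),
  \qquad
  P_1(u,\text{test succeeds})\ge\theta P_1(u).
\]
Let \(\mathsf T\) be the event that the transcript lies in the stated event
and the test succeeds. Then \(P_1(\mathsf T)\ge\theta\pi\) and
\(P(\mathsf T)\le(s+d\theta'/\theta)P_1(\mathsf T)\).

By Lemma~\ref{lem:flag} and data processing,
\(\Delta\ge I(J;\mathbf 1_{\mathsf T})\). This mutual information is at least
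\(s\) times the binary relative entropy between \(P_1(\mathsf T)\) and
\(P(\mathsf T)\). Since \((1-x)\ln(1-x)\ge-x\), that relative entropy is at
least
\[
  P_1(\mathsf T)\log\frac{P_1(\mathsf T)}{e\,P(\mathsf T)} .
\]
Substituting the two bounds on \(\mathsf T\) proves the claim.
\end{proof}

\subsection{Iteration over the Steps}

\begin{proof}[Proof of Theorem~\ref{thm:copywise}]
Put \(L=\max\{1,\Delta/s\}\), and define the decreasing thresholds
\[
  \theta_0=\frac1d,\qquad
  \theta_t=\frac{\theta_{t-1}}{6d}\,2^{-2rL/\theta_{t-1}}
  \quad(1\le t\le r).
\]
We claim that \(s>\theta_r\). Otherwise, \(s\le\theta_t\) for every \(t\), so
\[
  e\Bigl(s+\frac{d\theta_t}{\theta_{t-1}}\Bigr)
  \le\frac e3\,2^{-2rL/\theta_{t-1}}<2^{-2rL/\theta_{t-1}} .
\]
Apply Lemma~\ref{lem:flatness} at step \(t\) with
\((\theta,\theta')=(\theta_{t-1},\theta_t)\). It gives
\(sL\ge\Delta\ge2rsL\pi\), and hence \(\pi\le1/(2r)\). With
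\(P_1\)-probability at least \(1/2\), none of these \(r\) events occurs. The
first listener has flatness \(\theta_0\), and each later listener is the
preceding speaker. By induction, the speaker then has flatness at least
\(\theta_t\) after every step \(t\). This contradicts the last speaker's zero
flatness and proves the claim.

Finally, put \(z_t=8rL/\theta_t\). Then \(z_t\ge z_0=8rdL\ge16\), and
\[
  z_t=6d\,z_{t-1}\,2^{z_{t-1}/4}
  \le z_{t-1}^2\,2^{z_{t-1}/4}\le2^{z_{t-1}} .
\]
The claim gives \(1/s<z_r\). Taking logarithms \(r\) times yields
\(\ell_r<z_0=8rdL\). Since \(\ell_r\ge8rd\), it follows that \(L>1\), and so
\(\Delta=sL>s\ell_r/(8rd)\). The scheme has loss \(s\log d+\Delta\). Taking
the infimum over schemes completes the proof.
\end{proof}

\end{document}
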